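# Low-scale leptogenesis survives an observable dim-6 νSMEFT contribution to 0νββ decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operator $(\bar L\nu_R)(\bar u_RQ)/\Lambda^2$ can bring neutrinoless double beta ($0\nu\beta\beta$) decay within experimental reach, but it then thermalizes the right-handed neutrinos (RHNs). A signal has therefore been argued to leave room for low-scale leptogenesis only with light RHNs and reheating near the electroweak scale. We show that neither condition is needed if the Wilson coefficient has the rank-one form generated by one first-generation leptoquark. The second RHN then fills slowly through damped mixing, which produces muon and tau asymmetries at second order in the Yukawa couplings. We solve the kinetic equations analytically in this regime, including the lepton number violating rate of the operator, which is in equilibrium. For RHN masses of 10 and 5 GeV, we prove that the linearized equations yield the observed baryon asymmetry for every $\Lambda$ between 25 and 50 TeV and every reheating temperature above 6 TeV. This range contains the estimated KamLAND2-Zen discovery window. For degenerate RHNs the leading-order asymmetry scales as $\Lambda^2$ and can exceed the observed value by more than two orders of magnitude in that window.

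## 1 Introduction

The Standard Model (SM) explains neither neutrino masses nor the baryon asymmetry of the Universe (BAU). Two GeV-scale RHNs can account for both, through the seesaw mechanism and leptogenesis (LG) via oscillations [1]. This form of LG needs a RHN that stays out of equilibrium, so it is sensitive to additional RHN interactions [2, 3].

Interactions with heavy mediators are described by the neutrino-extended SM effective field theory (νSMEFT). Its dimension-six operators can strongly enhance $0\nu\beta\beta$ decay [4]. Fuyuto, Harz and Weber (FHW) [5] studied LG in the presence of one such operator, with a Wilson coefficient $G$ proportional to the Yukawa matrix $F$. Their benchmarks gave three results:

- At high reheating temperature $T_{\rm rh}$, the BAU is exponentially suppressed below $\Lambda\sim500$–$1000$ TeV, far above the reach of $0\nu\beta\beta$ searches.
- The only example combining LG with a possible signal has RHN mass $M=0.1$ GeV and $T_{\rm rh}=132$ GeV.
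- The mass splitting can grow to $\Delta M/M\approx0.1$, but only at $\Lambda\approx2\times10^4$ TeV.

FHW expected the suppression for most flavor structures. They concluded that a signal would point to light RHNs and low $T_{\rm rh}$.

In this work we show that this inference fails for the flavor structure of a minimal leptoquark completion. LG succeeds at $\Lambda\approx36$ TeV with a 10 GeV RHN, high $T_{\rm rh}$ and $\Delta M/M=2/3$. The results of FHW for $G\propto F$ are not affected.

Several ingredients are known. Damped mixing as a production mechanism goes back to Refs. [6]. Fast variables were eliminated from overdamped LG in Refs. [7, 8], and FHW observed that the operator can cause overdamping. The protection of an asymmetry in flavors that $0\nu\beta\beta$ decay does not probe is discussed in Refs. [9]. Mass degeneracy has been avoided with a third RHN [10], a second Higgs doublet [11] or a pre-existing electron asymmetry [12]; see also Ref. [13] for a source based on thermal lepton-flavor coherences. Here the interaction responsible for the $0\nu\beta\beta$ signal itself removes the need for degeneracy.

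Section 2 defines the model and Section 3 locates the $0\nu\beta\beta$ window. Section 4 solves the kinetic equations, Section 5 gives the results and Section 6 concludes. The appendices contain the new rate and the error bound. All numbers follow from closed formulas, without numerical integration.

## 2 The νSMEFT Lagrangian

We add two RHNs, labeled $I=s,w$ (strongly and weakly coupled), to the SM:

$$
\mathcal L\supset-F_{\alpha I}\bar L_\alpha\tilde H\nu_{R,I}-\tfrac12M_{IJ}\overline{\nu^c_{R,I}}\nu_{R,J}+\frac{G_{\alpha I}}{\Lambda^2}(\bar L_\alpha\nu_{R,I})(\bar u_RQ)+\text{h.c.}\tag{2.1}
$$

The quarks belong to the first generation.

### 2.1 Flavor structure of the operator

FHW note that a vector leptoquark gives $G/\Lambda^2=2g^{LL*}g^{\overline{RR}}/m_{\rm LQ}^2$. With one quark generation, this is a lepton-flavor vector times a RHN-flavor vector, so it has rank one. We let the leptoquark couple only to first-generation leptons, and we call the RHN combination to which it couples $N_s$. Then

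$$
G_{\alpha I}=\delta_{\alpha e}\delta_{Is},\qquad M=\begin{pmatrix}M_s&m\\ m&M_w\end{pmatrix}.\tag{2.2}
$$

We take $M$ real, with $0<m\ll M_{s,w}$. A small $m$ is technically natural, because only $m$ and $F_{\alpha w}$ break the symmetry $N_w\to-N_w$. The vanishing $\mu$ and $\tau$ rows of $G$ are protected by lepton flavor, which only $F$ breaks.

### 2.2 Neutrino parameters

We assume normal ordering and use the same oscillation data as FHW [14]. We set $\delta=\pi$ and the Majorana phase to zero, so the mixing matrix $U$ is real. With $a_\alpha=U_{\alpha2}\sqrt{m_2}$ and $b_\alpha=U_{\alpha3}\sqrt{m_3}$, this gives

$$
a_\alpha^2=(2.60,\,3.25,\,2.80)\ \text{meV},\qquad b_\alpha^2=(1.10,\,27.62,\,21.62)\ \text{meV},\qquad\sum_\alpha a_\alpha b_\alpha=0 .
$$

The Yukawa couplings have the Casas–Ibarra form [15], with $v=174$ GeV:

$$
F_{\alpha s}=\frac{i\sqrt{M_s}}{v}(a_\alpha\cosh\gamma-ib_\alpha\sinh\gamma),\qquad
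F_{\alpha w}=\frac{i\sqrt{M_w}}{v}(b_\alpha\cosh\gamma+ia_\alpha\sinh\gamma).\tag{2.3}
$$

For the values of $\gamma$ used below, they reproduce the light neutrino data up to negligible corrections proportional to $m$. We use a degenerate and a non-degenerate benchmark point:

- **BP-D:** $M_s=M_w=10$ GeV and $\sinh2\gamma=1/2$.
- **BP-N:** $M_s=10$ GeV, $M_w=5$ GeV and $\sinh^2\gamma=(m_3-2m_2)/(m_2+m_3)=0.560$.

The entry $m$ is fixed in Section 5. At both points the RHN lifetimes are below $10^{-4}$ s, well within the nucleosynthesis limit of about $0.02$ s [16].

## 3 0νββ decay

The part of the amplitude quadratic in the operator is $\Lambda^{-4}\sum_IG_{eI}^2f(M_I)$ in the mass basis, where $f$ contains the hadronic and nuclear input [4].

For their point BP1, FHW find that this part dominates and that $T^{0\nu}_{1/2}(^{136}{\rm Xe})\approx2\times10^{27}$ yr. That point has $M=10$ GeV, $\Lambda=20$ TeV and $|\sum_IG_{eI}^2|=0.060$. Our points have $\sum_IG_{eI}^2=1$ at the same mass. Rescaling, and neglecting interference with the subleading amplitudes, gives

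$$
T^{0\nu}_{1/2}\approx2\times10^{27}\ \text{yr}\,\Big(\frac{\Lambda}{40\ \text{TeV}}\Big)^8.\tag{3.1}
$$

The present limit is $3.8\times10^{26}$ yr [17], and the KamLAND2-Zen target is $2\times10^{27}$ yr. The discovery window is therefore $33\lesssim\Lambda/\text{TeV}\lesssim40$. Since Eq. (3.1) is an estimate, we treat the wider range 25–50 TeV, over which the amplitude varies by a factor of 16.

Other laboratory limits are weaker. FHW recast Ref. [18] as $\Lambda>2.7$ TeV for BP1, where $\sum_I|G_{eI}|^2=0.062$. Even if this limit came entirely from the electron couplings, it would require only $\Lambda>5.4$ TeV in our normalization.

The alignment $G\propto F$ behaves differently because the seesaw relation then implies

$$
\det G^\dagger G=M_1M_2\,\frac{m_2m_3}{m_{\beta\beta}^2}\,\Big|\sum_I\frac{G_{eI}^2}{M_I}\Big|^2 ,
$$

with $m_{\beta\beta}=|\sum_iU_{ei}^2m_i|$. For heavy RHNs $f\propto1/M$, so a large amplitude forces the operator to act on both states. Equation (2.2) gives an unsuppressed amplitude with $\det G^\dagger G=0$.

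## 4 Leptogenesis

### 4.1 Quantum kinetic equations

We use the momentum-averaged equations of FHW, which are based on Ref. [19]. Primes denote derivatives with respect to $z=T_{\rm EW}/T$, where $T_{\rm EW}=131.7$ GeV. The Hubble rate is $T^2/M_P^*$, with $M_P^*=7.12\times10^{17}$ GeV.

Let $\delta R=R_N-1$ and $\delta\bar R=R_{\bar N}-1$ be the deviations of the two RHN helicities from equilibrium, and let $\mu_\alpha$ be the lepton chemical potentials divided by $T$. The equations can be written as

$$
\begin{aligned}
\delta R'&=-i[\mathcal H,\delta R]-\tfrac12\sum_a\{Y^a,Z_a\},&Z_a&=(1-r_a\mu_a)\,\delta R-\mu_a,\\
\delta\bar R'&=-i[\mathcal H^*,\delta\bar R]-\tfrac12\sum_a\{Y^{a*},\bar Z_a\},&\bar Z_a&=(1+r_a\mu_a)\,\delta\bar R+\mu_a,\\
4\mu_\alpha'&=W_\alpha+\delta_{\alpha e}(W_+-W_-),&W_a&={\rm Tr}\,(Y^aZ_a-Y^{a*}\bar Z_a).
\end{aligned}\tag{4.1}
$$

There are three kinds of channel:

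- $a=e,\mu,\tau$ are the Yukawa interactions, with $r_a=1/3$.
- $a=+$ is the operator, with $\mu_+=\mu_e$ and $r_+=3/5$.
- $a=-$ is the operator acting on the opposite helicity, with $\mu_-=-\mu_e$. We neglect $r_-$.

FHW omit the last channel. It violates their conserved charge $\tilde L$, which is SM lepton number plus RHN helicity asymmetry, and it has the standard form [20]. Interference between the operator and the Yukawa interaction is suppressed by the up-quark Yukawa coupling, and we drop it. Setting all $r_a=0$ gives the *linearized* equations, as used in analytic studies [7, 8].

The evolution starts at $z_0=T_{\rm EW}/T_{\rm rh}$ from $\delta R=\delta\bar R=-1$ and $\mu_\alpha=0$. The BAU is

$$
Y_B=-\frac{28}{79}\frac{90}{\pi^4g_*}\sum_\alpha\mu_\alpha(1)=-3.07\times10^{-3}\sum_\alpha\mu_\alpha(1),\tag{4.2}
$$

to be compared with $Y_B^{\rm obs}=8.66\times10^{-11}$.

### 4.2 Thermalization rates

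With the rates of FHW, the Yukawa channels are

$$
Y^\alpha_{IJ}=\kappa F^*_{\alpha I}F_{\alpha J}\equiv\begin{pmatrix}K_{\alpha s}&\rho_\alpha+iJ_\alpha\\ \rho_\alpha-iJ_\alpha&K_{\alpha w}\end{pmatrix},\qquad\kappa=\frac{9}{64\pi^3}\frac{M_P^*}{T_{\rm EW}}=2.45\times10^{13}.
$$

An omitted index is summed over, so $K_\alpha=K_{\alpha s}+K_{\alpha w}$, $K_s=\sum_\alpha K_{\alpha s}$ and $K=K_s+K_w$. Equation (2.3) gives

$$
\sum_\alpha\rho_\alpha=0,\qquad J_\alpha=\frac{\kappa\sqrt{M_sM_w}}{2v^2}(a_\alpha^2+b_\alpha^2)\sinh2\gamma .
$$

| | $K_s$ | $K_w$ | $K_\mu$ | $K_\tau$ | $J_\mu$ | $J_\tau$ | $J$ |
|---|---|---|---|---|---|---|---|
| BP-D | 0.098 | 0.436 | 0.280 | 0.221 | 0.0625 | 0.0494 | 0.119 |
| BP-N | 0.338 | 0.338 | 0.348 | 0.276 | 0.165 | 0.131 | 0.316 |

*Table 1. Yukawa rates for $\gamma>0$. At BP-N, $K_s=K_w$ exactly.*

The operator channels are $Y^\pm=\Gamma_\pm\,{\rm diag}(1,0)$, with

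$$
\Gamma\equiv\Gamma_++\Gamma_-=\frac A{z^4},\qquad A=\frac{15}{\pi^3}\frac{T_{\rm EW}^3M_P^*}{\Lambda^4}=4.68\times10^5\Big(\frac{36\ \text{TeV}}\Lambda\Big)^4.\tag{4.3}
$$

Appendix A gives

$$
\frac{\Gamma_-}\Gamma=\frac7{240}\frac{M_s^2}{T^2}=1.68\times10^{-4}z^2\qquad(M_s=10\ \text{GeV}).\tag{4.4}
$$

Thus $\Gamma_-\geq21/z^2$ for $\Lambda\le50$ TeV, and $\tilde L$ violation is in equilibrium throughout the discovery window. We keep this mass correction because it is multiplied by $A$ and destroys an otherwise conserved charge. Other $M^2/T^2$ corrections are neglected.

Up to a multiple of the identity, the Hamiltonian is

$$
\mathcal H=\begin{pmatrix}\Delta&h\\h&0\end{pmatrix}+\xi\sum_\alpha Y^\alpha,\qquad(\Delta,h)=\frac{M_P^*z^2}{4T_{\rm EW}^3}\big(M_s^2-M_w^2,\ m(M_s+M_w)\big),\tag{4.5}
$$

where the thermal potential has coefficient $\xi=4\pi^3/9=13.8$.

### 4.3 Analytic solution

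Write the $ss$, $ww$ and $sw$ entries of $\delta R$ (upper sign) and $\delta\bar R$ (lower sign) as $x\pm q$, $n\pm p$ and $c\pm d$. With $D=\frac12(\Gamma+K)+i\Delta+i\xi(K_s-K_w)$, the linearized equations are exactly

$$
\begin{aligned}
n'&=2h\,{\rm Im}\,c-K_wn-J(2\xi\,{\rm Re}\,d+{\rm Im}\,d),\\
x'&=-2h\,{\rm Im}\,c-(\Gamma+K_s)x+J(2\xi\,{\rm Re}\,d-{\rm Im}\,d),\\
c'&=-Dc-ih(n-x)+\xi J(p-q)-\tfrac i2J(p+q)+i\textstyle\sum_\alpha J_\alpha\mu_\alpha,\\
d'&=-Dd-ih(p-q)+\xi J(n-x)-\tfrac i2J(n+x)+\textstyle\sum_\alpha\rho_\alpha\mu_\alpha,\\
p'&=2h\,{\rm Im}\,d-J(2\xi\,{\rm Re}\,c+{\rm Im}\,c)+\textstyle\sum_\alpha K_{\alpha w}(\mu_\alpha-p),\\
q'&=-2h\,{\rm Im}\,d+J(2\xi\,{\rm Re}\,c-{\rm Im}\,c)+\textstyle\sum_\alpha K_{\alpha s}(\mu_\alpha-q)\\&\qquad-\Gamma_+(q-\mu_e)-\Gamma_-(q+\mu_e),\\
2\mu_\alpha'&=2J_\alpha{\rm Im}\,c+2\rho_\alpha{\rm Re}\,d+K_{\alpha s}(q-\mu_\alpha)+K_{\alpha w}(p-\mu_\alpha)\\&\qquad+\delta_{\alpha e}\big[\Gamma_+(q-\mu_e)-\Gamma_-(q+\mu_e)\big].
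\end{aligned}\tag{4.6}
$$

**Fast variables.** The variables $x$, $c$, $d$ and $q-\mu_e$ relax at a rate of order $\Gamma\gg1$. Define

$$
D_0=\tfrac12\Gamma+i\Delta,\qquad\zeta=h/D_0,\qquad\lambda=2h\,{\rm Re}\,\zeta=\Gamma|\zeta|^2 .
$$

We expand in $|\zeta|$, $1/(z\Gamma)$, $\Gamma_-/\Gamma$, $\xi K/\Gamma$ and $\xi K/h$. In the discovery window, these are at the percent level or below while the asymmetry is produced. At leading order,

$$
x=0,\qquad q=\mu_e,\qquad c=-i\zeta n,\qquad d=-i\zeta(p-\mu_e)+\big(\xi-\tfrac i2\big)\frac{Jn}{D_0}.\tag{4.7}
$$

The first line of Eq. (4.6) becomes

$$
n'=-(\lambda+K_w)n,\qquad n(z_0)=-1 .\tag{4.8}
$$

At high temperature $\lambda\simeq4h^2/\Gamma\propto z^8$. The operator therefore suppresses the conversion of $N_s$ into $N_w$, and raising $T_{\rm rh}$ does not thermalize $N_w$.

**Slow variables.** Equation (4.7) gives

$$
2h\,{\rm Im}\,d=\lambda(\mu_e-p)+Jn(2\xi\,{\rm Im}\,\zeta-{\rm Re}\,\zeta).
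$$

Its second term cancels the other source in the equation for $p$. Let $S={\rm Im}\,c=|n|\,{\rm Re}\,\zeta\ge0$. Adding the equations for $q$ and $2\mu_e$, we obtain

$$
\begin{aligned}
p'&=\lambda(\mu_e-p)+\textstyle\sum_\alpha K_{\alpha w}(\mu_\alpha-p),\\
2\mu_\alpha'&=2J_\alpha S+K_{\alpha w}(p-\mu_\alpha)+K_{\alpha s}(\mu_e-\mu_\alpha)\qquad(\alpha=\mu,\tau),\\
3\mu_e'&=-2(J_\mu+J_\tau)S+(\lambda+K_{ew})(p-\mu_e)+\textstyle\sum_{\alpha}K_{\alpha s}(\mu_\alpha-\mu_e)-4\Gamma_-\mu_e .
\end{aligned}\tag{4.9}
$$

The source puts charge into the $\mu$ and $\tau$ flavors, and the opposite charge into the sector $E=\{L_e,N_s\}$. There, one third of it is hidden from sphalerons in $N_s$, and $\Gamma_-$ erases it. A net SM lepton number thus arises at order $F^2$, whereas the standard mechanism needs order $F^6$.

**Washout.** Equations (4.9) describe the charges $(p,2\mu_\mu,2\mu_\tau,3\mu_e)$ hopping among four reservoirs $(w,\mu,\tau,E)$ with non-negative rates. Charge in $E$ is destroyed at the rate $4\Gamma_-/3$. A unit charge that ends in these reservoirs contributes $(0,\frac12,\frac12,\frac13)$ to $\sum_\alpha\mu_\alpha(1)$.

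Let $u_j(z)\in[0,\frac12]$ be the mean contribution of a unit charge placed in reservoir $j$ at time $z$. By superposition,

$$
\sum_\alpha\mu_\alpha(1)=\sum_{\alpha=\mu,\tau}J_\alpha\int_{z_0}^1\eta_\alpha S\,dz,\qquad\eta_\alpha=2(u_\alpha-u_E).\tag{4.10}
$$

Counting only charge that never leaves flavor $\alpha$ gives $u_\alpha\ge\frac12e^{-K_\alpha(1-z)/2}$. Charge enters $\mu$ or $\tau$ at a rate of at most $K$, so $u_E\le\frac13+\frac16K(1-z)$. Hence, for any $\Gamma_-\ge0$,

$$
\eta_\alpha\ge\tfrac13\big[1-\tfrac52K(1-z)\big].\tag{4.11}
$$

Charge in $E$ survives only if it hops out before being destroyed, or if it lasts until $z=1$. It hops out at a rate of at most $(\lambda+K)/3$. This gives a second bound,

$$
\eta_\alpha\ge e^{-K_\alpha/2}-\sup\frac{\lambda+K}{4\Gamma_-}-\exp\Big(-\frac43\int_z^1\Gamma_-\,dz'\Big).\tag{4.12}
$$

**Bilinear terms.** At leading order, the terms proportional to $r_a$ change only the rates of hops into $w$. The Yukawa hops acquire a factor $1+n/3\in[\frac23,1]$. The damping rates of the two helicities become $\Gamma(1\mp\frac35\mu_e)$. Since $|\partial\ln\lambda/\partial\ln\Gamma|\le1$, this multiplies the $\lambda$ part of the hop $E\to w$ by a factor in $[\frac25,\frac85]$.

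All rates stay non-negative. Equation (4.11) therefore holds unchanged, and Eq. (4.12) holds with $\lambda\to\frac85\lambda$.

## 5 Results

### 5.1 Dependence on the reheating temperature

At BP-D we have $\Delta=0$. We choose $h=\frac32\sqrt A\,z^2$, which means $m=0.66$ eV at $\Lambda=36$ TeV. Then $\zeta=3z^6/\sqrt A$, $\lambda=9z^8$ and $|n|\ge e^{-z^9-K_w}$.

Expanding the exponential gives

$$
\int_0^1z^6e^{-z^9}dz=0.0963,\qquad\int_0^1z^7e^{-z^9}dz=0.0815 .
$$

The bracket in Eq. (4.11) is positive for $z>0.26$, and smaller $z$ contributes less than $10^{-5}$ to the weighted integral. Equations (4.10) and (4.11) then give $\sum_\alpha\mu_\alpha(1)\ge5.5\times10^{-3}/\sqrt A$. At leading order,

$$
|Y_B|\ge2.4\times10^{-8}\Big(\frac\Lambda{36\ \text{TeV}}\Big)^2\qquad\text{for all }T_{\rm rh}\ge600\ \text{GeV}.\tag{5.1}
$$

This holds with or without $\Gamma_-$ and the bilinear terms, so it applies to the equations of FHW themselves. It also holds for any common mass below 10 GeV if $\gamma$ is raised to keep $J$ fixed, because $K$ and $K_w$ then decrease.

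The power of $\Lambda$ in the source is optimal. Appendix B shows that the linearized equations obey $|\int{\rm Im}\,c\,dz|\le(5A)^{-1/2}=0.45/\sqrt A$ for any masses and any $T_{\rm rh}$. For $K\to0$, the solution above reaches $0.29/\sqrt A$.

### 5.2 Removing the mass degeneracy

At BP-N, let $z_*$ be the time at which $2\Delta=\Gamma$. Define $t=z/z_*$ and $\vartheta=m/(M_s-M_w)$. We fix $m$ by $\vartheta^2=2z_*^3/A$, which means $m=0.15$ MeV at $\Lambda=36$ TeV. Then

$$
\zeta=\frac{\vartheta\,t^6}{1+it^6},\qquad\lambda\,dz=2\,dL,\qquad L(t)=\int_0^t\frac{s^8\,ds}{1+s^{12}} .
$$

For $25\le\Lambda/\text{TeV}\le50$, Eqs. (4.3) and (4.5) give

$$
0.046<z_*<0.075,\qquad\frac\vartheta{z_*}<8.7\times10^{-4},\qquad\vartheta z_*=1.71\times10^{-6}\Big(\frac\Lambda{36\ \text{TeV}}\Big)^{1/3}.\tag{5.2}
$$

The asymmetry is therefore produced at $T\approx2$–$3$ TeV, well below $\Lambda$. For $T_{\rm rh}\ge6$ TeV, the evolution starts at $t<1/2$.

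The source satisfies

$$
S\,dz\ge\vartheta z_*\,w(t)\,e^{-2L(t)-K_wz_*t}\,dt,\qquad w(t)=\frac{t^6}{1+t^{12}} .
$$

The formula $\int_0^\infty t^{j-1}dt/(1+t^{12})=\pi/[12\sin(j\pi/12)]$ gives $\int w\,dt=0.2710$ and $L(\infty)=0.3702$. The mean of $t$ with weight $w$ is $1.115$.

Since $w\,dt=t^{-2}dL$ and $t^{-2}$ decreases with $L$, the mean of $L$ is at most $L(\infty)/2$. Jensen's inequality now gives

$$
\int_0^\infty w\,e^{-2L-K_wz_*t}\,dt\ge0.2710\,e^{-0.3703-0.0283}>0.1819 .
$$

The region $t<1/2$ contributes less than $0.0012$, and the region $z>1/2$ less than $2\times10^{-5}$. Therefore

$$
\int_{z_0}^{1/2}S\,dz\ge0.180\,\vartheta z_* .\tag{5.3}
$$

For $z\le1/2$, the last two terms of Eq. (4.12) total less than $0.01$. Table 1 then gives $\sum_{\mu,\tau}J_\alpha\eta_\alpha\ge0.249$. For $z>1/2$ we use $|\eta_\alpha|\le1$. The solution of Eq. (4.9) thus obeys

$$
\sum_\alpha\mu_\alpha(1)\ge0.044\,\vartheta z_*,\qquad|Y_B|\ge2.3\times10^{-10}\Big(\frac\Lambda{36\ \text{TeV}}\Big)^{1/3}.\tag{5.4}
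$$

Appendix B proves that the exact solution of Eq. (4.6) changes $\sum_\alpha\mu_\alpha(1)$ by at most $0.011\,\vartheta z_*$. Subtracting this error gives the main result, an exact statement about the linearized equations at BP-N:

$$
\boxed{|Y_B|>1.5\times10^{-10}\quad\text{for all }25\ \text{TeV}\le\Lambda\le50\ \text{TeV and all }T_{\rm rh}\ge6\ \text{TeV}.}\tag{5.5}
$$

The asymmetry is continuous in $\gamma$. It is also odd in $\gamma$, because $\gamma\to-\gamma$ reverses every $J_\alpha$ and leaves the other coefficients in Eq. (4.6) unchanged. Some negative $\gamma$ of smaller modulus therefore gives exactly $Y_B^{\rm obs}$, with the same light neutrino masses and mixings.

### 5.3 Connecting leptogenesis and 0νββ decay

The range in Eq. (5.5) contains the whole estimated discovery window. For example, $\Lambda=36$ TeV corresponds to $T^{0\nu}_{1/2}\approx9\times10^{26}$ yr. Nuclear uncertainties matter little, since the bound (5.4) scales as the $-1/12$ power of the amplitude's coefficient $\Lambda^{-4}$.

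| Scenario | $\Lambda$ | RHN masses | $T_{\rm rh}$ | $0\nu\beta\beta$ signal |
|---|---|---|---|---|
| FHW, BP1 | $\gtrsim10^3$ TeV | 10 GeV, degenerate | $\gtrsim2$ TeV | no |
| FHW, largest splitting | $2\times10^4$ TeV | 10 GeV, $\Delta M/M\approx0.1$ | 20 TeV | no |
| FHW, low reheating | $>50$ TeV (lab limit) | 0.1 GeV, degenerate | 132 GeV | possible |
| BP-D | 33–40 TeV | 10 GeV, degenerate | $\ge600$ GeV | yes |
| BP-N | 33–40 TeV | 10 and 5 GeV | $\ge6$ TeV | yes |

*Table 2. Successful LG for $G\propto F$ [5] and for Eq. (2.2).*

Our bounds impose no upper limit on $T_{\rm rh}$. As in Ref. [5], the effective description itself requires $T_{\rm rh}<\Lambda$.

The flavor structure is essential. Any further entry of $G$ that acts on $L_\mu$ or $L_\tau$ must be out of equilibrium once production begins. At BP-N this requires roughly $|G_{\mu s}|,|G_{\tau s}|\lesssim\vartheta$. An independent coupling to $N_w$ must be out of equilibrium already at reheating.

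### 5.4 Sensitivity to the approximations

Equation (4.1) inherits several simplifications from FHW. The following leading-order checks for BP-N are not part of the proof of Eq. (5.5).

- **Momentum dependence.** For a mode of momentum $yT$, $\Gamma$ is multiplied by $y/3$, and $\Delta$, $h$ and $J_\alpha$ by $2/y$. Thus $z_*\to z_*(y^2/6)^{1/6}$, and the depletion exponent $2L$ is multiplied by $\sqrt{2/3}$ for every mode. All modes contribute with the same sign. The prefactor of the source changes by $\langle(2/y)(y^2/6)^{1/6}\rangle=0.88$.
- **Spectators.** Let $\mathcal Q_\alpha=B/3-L_\alpha$. With the susceptibilities of Ref. [7], fast $\tilde L$ violation imposes $257\mathcal Q_e+20(\mathcal Q_\mu+\mathcal Q_\tau)=0$. This reduces $B-L$ by the factor $237/257$.
- **Gauge scatterings.** These increase $\kappa$. Tripling $\kappa$ roughly doubles the bound (5.4).
- **Thermal potential of $N_s$.** A model-dependent potential $\nu\Gamma$ adds to $\Delta$. For large negative $\nu$, production occurs at the level crossing $t^6=|2\nu|$. Choosing $m$ so that $\int\lambda\,dz=1$ gives $\int S\,dz\simeq0.46\,|2\nu|^{-1/12}z_*^{5/2}/\sqrt A$, compared with $0.25\,z_*^{5/2}/\sqrt A$ in Eq. (5.3). For large positive $\nu$, the same holds with $M_w>M_s$.

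Like FHW, we neglect broken-phase corrections to the rates and the entropy released in late RHN decays.

## 6 Conclusion

A $0\nu\beta\beta$ signal from the operator $(\bar L\nu_R)(\bar u_RQ)$ would not by itself force low-scale LG to use light RHNs or a low reheating temperature. With the flavor structure of a first-generation leptoquark, the operator thermalizes one RHN and controls the slow production of the other. The resulting asymmetry is stored in the muon and tau flavors, which the operator does not wash out.

For degenerate RHNs, the exponential suppression found for $G\propto F$ is replaced at leading order by the power law (5.1). For masses of 10 and 5 GeV, we proved that the linearized equations reproduce the observed BAU throughout the estimated KamLAND2-Zen window, for every $T_{\rm rh}\ge6$ TeV.

We have not classified all flavor structures, nor scanned the full parameter space for $G\propto F$. Our result does show that excluding this form of LG needs more than a $0\nu\beta\beta$ signal, for example evidence that the new interaction also reaches the second RHN or both heavier lepton flavors.

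## A The $\tilde L$-violating rate

Consider $N_s$ with energy $E$, momentum $k$ and helicity $\pm$. The right-chiral part of its spinor has the density matrix of a massless spinor with momentum $\ell_\pm=\frac12(E\pm k)(1,\pm\hat k)$. For $M_s\ll k$,

$$
\ell_+^\mu\simeq k^\mu,\qquad\ell_-^\mu\simeq\frac{M_s^2}{4k}(1,-\hat k).
$$

Summing over isospin and color gives $|\mathcal M|^2=6\Lambda^{-4}(2\ell\cdot p_L)(2p_u\cdot p_Q)$. For a scattering partner of momentum $p_1$ and Maxwell–Boltzmann statistics, each channel has the rate

$$
\frac1{64\pi^3k}\int dp_1\,p_1e^{-p_1/T}\langle|\mathcal M|^2\rangle ,
$$

where the average is over initial and final directions.

If the partner is the lepton, the kinematic factor is $2s\,\ell\cdot p_1$. In each of the two channels with a quark partner, the two-body average $\langle p_2^\mu p_3^\nu\rangle=(sg^{\mu\nu}+2P^\mu P^\nu)/12$, with $P=k+p_1$, turns it into $\frac s3(2\ell\cdot p_1+\ell\cdot k)$. The three channels sum to

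$$
\tfrac{10}3\,s\,\ell\cdot p_1+\tfrac23\,s\,\ell\cdot k .
$$

Now use $s=2kp_1(1-\cos\theta)$, $\ell_-\cdot p_1=M_s^2p_1(1+\cos\theta)/4k$ and $\ell_-\cdot k=M_s^2/2$. The rates per unit time are

$$
\gamma_+=\frac6{64\pi^3\Lambda^4}\,\frac{160}3kT^4,\qquad\gamma_-=\frac{6M_s^2}{64\pi^3\Lambda^4}\Big(\frac{20}3\frac{T^4}k+\frac43T^3\Big).
$$

With $\langle k\rangle=3T$, the first gives $15T^5/(\pi^3\Lambda^4)$, in agreement with FHW. With $\langle1/k\rangle=1/(2T)$, the ratio is $\frac{14}3M_s^2/(160T^2)$, which is Eq. (4.4).

## B Error bound for the analytic solution

### B.1 Stability

Collect the variables of Eq. (4.6) in a vector $X$, with

$$
\|X\|^2=\tfrac12{\rm Tr}(\delta R^2+\delta\bar R^2)+2\sum_\alpha\mu_\alpha^2=n^2+x^2+p^2+q^2+2|c|^2+2|d|^2+2\sum_\alpha\mu_\alpha^2 .
$$

For $r_a=0$, Eq. (4.1) gives $(\|X\|^2)'=-\sum_a{\rm Tr}(Y^aZ_a^2+Y^{a*}\bar Z_a^2)$. Every $Y^a$ is positive semidefinite. Keeping only $a=\pm$,

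$$
(\|X\|^2)'\le-2\Gamma(|c|^2+|d|^2)-2\Gamma_+(q-\mu_e)^2 .\tag{B.1}
$$

Since $\|X(z_0)\|^2=2$, we have $\int\Gamma|c|^2dz\le1$. Also $\int dz/\Gamma\le1/(5A)$. The Cauchy–Schwarz inequality then gives the bound on $\int{\rm Im}\,c\,dz$ used in Section 5.1.

Suppose $\tilde X$ solves Eq. (4.6) up to residuals, defined as right side minus left side. Split them into:

- terms $f_c$ and $f_d$ in the equations for $c$ and $d$;
- a pair $(-R,+R)$ in the equations for $(q,2\mu_e)$;
- an arbitrary remainder $g$.

Apply Eq. (B.1) to the error $e=X-\tilde X$ and complete the squares:

$$
(\|e\|^2)'\le\frac2\Gamma\big(|f_c|^2+|f_d|^2+R^2\big)+2\|e\|\,\|g\| .
$$

With the notation $[f]=(2\int|f|^2dz/\Gamma)^{1/2}$, integration gives

$$
\|e(1)\|\le\|e(z_0)\|+[f_c]+[f_d]+[R]+\int\|g\|\,dz .\tag{B.2}
$$

For $\Lambda\le50$ TeV, $[f]\le1.8\times10^{-3}\sup|f|$.

### B.2 The approximate solution

At BP-N, $K_s=K_w$ and hence $D=D_0+K_w$. We define $\tilde X$ as follows, omitting tildes. The variables $n$, $p$ and $\mu_\alpha$ solve Eqs. (4.8) and (4.9), and $q$ and $d$ are given by Eq. (4.7). The remaining two are

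$$
x=|\zeta|^2n+x_0,\qquad c=-i\zeta(1-|\zeta|^2)n+c_0 .
$$

The transients obey $x_0'=-(\Gamma+K_w)x_0$ and $c_0'=-Dc_0+ihx_0$. Their initial values are chosen so that $x(z_0)=-1$ and $c(z_0)=0$.

Let $\hat c=i\zeta|\zeta|^2n+c_0$. Substitution in Eq. (4.6) gives the residuals

$$
\begin{aligned}
n:&\quad\lambda|\zeta|^2n+2h\,{\rm Im}\,c_0-J(2\xi\,{\rm Re}\,d+{\rm Im}\,d),\\
x:&\quad-(|\zeta|^2)'n-2h\,{\rm Im}\,c_0+J(2\xi\,{\rm Re}\,d-{\rm Im}\,d),\\
c:&\quad i(\zeta'-\lambda\zeta)(1-|\zeta|^2)n-i\zeta(|\zeta|^2)'n+\xi J(p-\mu_e)-\tfrac i2J(p+\mu_e)+i\textstyle\sum J_\alpha\mu_\alpha,\\
d:&\quad-d'-K_wd+\textstyle\sum\rho_\alpha\mu_\alpha-(\xi+\tfrac i2)Jx,\\
p:&\quad-J(2\xi\,{\rm Re}\,\hat c+{\rm Im}\,\hat c),\\
q:&\quad-R+J(2\xi\,{\rm Re}\,\hat c-{\rm Im}\,\hat c),\\
2\mu_\alpha:&\quad\delta_{\alpha e}R+2\rho_\alpha{\rm Re}\,d+2J_\alpha{\rm Im}\,\hat c,
\end{aligned}
$$

where

$$
R=\tfrac23\Gamma_-\mu_e+\tfrac13(K_{ew}-2\lambda)(p-\mu_e)-\tfrac23\sum_\alpha K_{\alpha s}(\mu_\alpha-\mu_e)+\big[2J_e+\tfrac43(J_\mu+J_\tau)\big]S .
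$$

### B.3 Estimates

**Charges.** The injected positive and negative charges are each at most $2(J_\mu+J_\tau)\int S\,dz\le C\equiv0.17\,\vartheta z_*$. Hopping and destruction cannot increase them, so

$$
|p|\le C,\qquad|\mu_{\mu,\tau}|\le\frac C2,\qquad|\mu_e|\le\frac C3,\qquad\int4\Gamma_-|\mu_e|\,dz\le2C .
$$

The last two inequalities give $\int\Gamma_-\mu_e^2\,dz\le C^2/6$.

**Coefficients.** We have $|\rho_\alpha|\le K_\alpha/2$ and $|\xi\pm\frac i2|J<4.4$. The modulus $|\zeta|$ increases monotonically and stays below $\vartheta$. Using $z_*^3/A=\vartheta^2/2$,

$$
|\zeta'|=\frac{6\vartheta t^5}{z_*(1+t^{12})},\qquad\lambda\le\min\Big(\frac2z,\frac2{z_*}\Big),\qquad|D_0'|\le\frac{4|D_0|}z,
$$

$$
\frac1{z|D_0|}\le\vartheta^2,\qquad\int\frac{dz}{|D_0|}\le1.2\,z_*^2\vartheta^2 .
$$

**Transients.** Let $\tau=\int_{z_0}^z\Gamma\,dz'$. Since $z\Gamma\ge A$, we have $(z/z_0)^6\le e^{\tau/4}$. At $z_0$, the condition $t<\frac12$ gives $2h/\Gamma\le\vartheta/64$ and $1/\Gamma\le0.0024\,\vartheta^2$. Integrating the transient equations yields

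$$
|x_0|\le e^{-\tau},\qquad|c_0|\le\tfrac3{64}\vartheta\,e^{-\tau/2}.
$$

Every residual is covered by one row of Table 3. We assign the first, fourth and last rows to $g$.

| Terms | Estimate used | Contribution to (B.2) |
|---|---|---|
| $\lambda\lvert\zeta\rvert^2n$ and $(\lvert\zeta\rvert^2)'n$ | $\int\lambda\lvert n\rvert\le1$; monotonicity of $\lvert\zeta\rvert$ | $2\vartheta^2$ |
| $\zeta'n$ | $\int_0^\infty t^{14}(1+t^{12})^{-2}dt=\pi\sqrt2/48$ | $1.83\,\vartheta^2$ |
| $\lambda\zeta n$ | $\int\lambda n^2\le\frac12$ | $\vartheta^2$ |
| $d$ in the $n$, $x$, $\mu_\alpha$ residuals | norm $\le13\lvert d\rvert$; $\int\lvert d\rvert\le0.05\,\vartheta^2$ | $0.65\,\vartheta^2$ |
| explicit $p$, $\mu_\alpha$ in the $c$, $d$ residuals; $K$ terms of $R$ | moduli total at most $6.6\,C$ | $0.012\,C$ |
| $\Gamma_-\mu_e$ in $R$ and in $d'$ | $\Gamma_-/\Gamma<1.7\times10^{-4}$; $\int\Gamma_-\mu_e^2\le C^2/6$ | $0.006\,C$ |
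| $\lambda$ and $S$ terms of $R$ | $[\lambda]\le1.3\,\vartheta$; $[S]\le0.45\,z_*\vartheta^2$ | $0.04\,\vartheta^2$ |
| rest of $d'+K_wd$; $\lvert\zeta\rvert^2n$ in the $d$ residual | moduli total at most $35\,\vartheta^2$ | $0.07\,\vartheta^2$ |
| $x_0$, $c_0$, terms cubic in $\zeta$; initial value of $d$ | transient bounds; $\vartheta<7\times10^{-5}$ | $0.1\,\vartheta^2$ |

*Table 3. Upper bounds on the error at BP-N.*

Summing the table and using Eq. (5.2),

$$
\|e(1)\|\le6\vartheta^2+0.02\,C\le0.0087\,\vartheta z_* .
$$

The error in $\sum_\alpha\mu_\alpha(1)$ is at most $\sqrt{3/2}\,\|e(1)\|<0.011\,\vartheta z_*$. The initial time enters only through $z_0<z_*/2$. Together with Eq. (5.4), this proves Eq. (5.5).
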